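# Locally simultaneous inference without splitting the error budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous confidence intervals remain valid after any selection, but they pay for candidates that the data never came close to selecting. The general methods that avoid this cost reserve part of the error probability for a preliminary step, and can therefore be wider than the simultaneous intervals. We show that in the Gaussian model nothing has to be reserved. For an arbitrary selection rule, one may discard every candidate that is not selected within Euclidean distance $R$ of the data and correct for the others at the full level $\alpha$. In linear regression with known variance, $R=8(K+1)$ suffices, where $K$ is the post-selection inference (PoSI) constant. The resulting intervals have finite-sample coverage and are never wider than the PoSI intervals. A corresponding result holds for Šidák's correction under arbitrary correlation. Counterexamples show that the radius has the smallest possible order.

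## 1. Introduction

The simplest way to protect a confidence interval against selection is to make it simultaneous over all parameters that could have been selected. The critical value is then the same whether the choice was a close call or an obvious one.

Many analyses contain candidates that were never in contention. (1.) After variable selection in regression, the PoSI intervals of Berk et al. (2013) account for every submodel, although most variables may be far from entering. (2.) When the best of many treatments is reported, most competitors may lie far behind it. (3.) In a screening study, a complicated algorithm may give the same short list under any moderate perturbation of the data.

One would like to leave such candidates out of the correction. The difficulty is that they are identified from the same data that produce the intervals.

Several approaches to this problem exist. Conditional intervals (Lee et al., 2016) adapt to clear selections, but can have infinite expected length (Kivaranovic and Leeb, 2021). Randomized methods (e.g. Zrnic and Jordan, 2023) change the selection rule. Hybrid intervals (Andrews et al., 2024; McCloskey, 2024) and locally simultaneous inference (Zrnic and Fithian, 2024a) split the error budget, in the manner of Berger and Boos (1994).

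Locally simultaneous inference is closest to the present work. It spends $\nu>0$ on a neighborhood of the data, and corrects at level $\alpha-\nu$ for whatever can be selected in that neighborhood. Its neighborhood grows without bound as $\nu\downarrow0$. The zoom correction (Zrnic and Fithian, 2024b) removes the split, but is designed for the largest estimate and closely related selections. To our knowledge, it has remained open whether the split can be removed for a general selection rule.

We prove that it can. The neighborhood is a Euclidean ball whose radius is of the order of the simultaneous critical value, regardless of the dimension of the data. The intervals are exactly those that would have been reported if the discarded candidates had never been considered.

Section 2 defines the procedure. Sections 3 and 4 give the coverage theorems, and Section 5 shows that their radius cannot be reduced by more than a constant factor. Section 6 contains examples. All proofs are in the Appendix.

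## 2. Definition of localized intervals

Let $Y\sim N(\mu,I_d)$. A model with any known covariance can be brought into this form. We write $Z$ for a standard Gaussian vector, $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$ and $Q=2\bar\Phi$. Throughout, $0<\alpha\le 1/2$.

There are $p$ *items*, such as variables or treatments. Each nonempty $V\subseteq[p]=\{1,\dots,p\}$ comes with a finite nonempty set $T(V)$ of unit vectors. These define the parameters $\langle v,\mu\rangle$ that involve only items in $V$. We assume that $T(V)\subseteq T(V')$ for $V\subseteq V'$, and put $T(\emptyset)=\emptyset$. Define
$$\|z\|_V=\max_{v\in T(V)}|\langle v,z\rangle|,\qquad \|z\|_\emptyset=0 .$$
The exact simultaneous critical value $K_V$ is determined by $\Pr(\|Z\|_V\le K_V)=1-\alpha$. We abbreviate $K=K_{[p]}$.

A *selection rule* is any Borel map $M$ from $\mathbb R^d$ to the subsets of $[p]$. Let
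$$A_j=\{y:j\in M(y)\},\qquad D_j(y)=\operatorname{dist}(y,A_j),\qquad V_R(y)=\{j:D_j(y)\le R\}.$$
Thus $V_R(y)$ contains the selected items and all items that can be selected nearby. A similar distance to instability is used in differential privacy (Dwork and Lei, 2009).

Let $c_V>0$ be critical values that are nondecreasing in $V$. The *localized intervals* are
$$\langle v,Y\rangle\pm c_{V_R(Y)},\qquad v\in T(M(Y)).$$
Nothing is reported if $M(Y)=\emptyset$. We require coverage simultaneously over the selected parameters (Benjamini et al., 2019), so the error probability is
$$e(\mu)=\Pr\big(M(Y)\ne\emptyset,\ \|Y-\mu\|_{M(Y)}>c_{V_R(Y)}\big).$$

Replacing $V_R(Y)$ by a superset can only widen the intervals. The coverage results therefore also apply to any computable outer approximation of $V_R(Y)$.

## 3. Coverage with exact critical values

The main result requires that each item contributes a new direction.

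**Definition 1 (separation).** The system $T$ is *$\kappa$-separated*, with $0<\kappa\le1$, if for every $V\subseteq[p]$ and $j\in V$ some $v\in T(V)$ lies at distance at least $\kappa$ from the linear span of $T(V\setminus\{j\})$.

**Theorem 1.** *Let $T$ be $\kappa$-separated, let $c_V=K_V$, and let $R\ge 8(K/\kappa+1)$. Then $e(\mu)\le\alpha$ for every selection rule and every $\mu$.*

The regression problem of Berk et al. (2013) satisfies the condition with $\kappa=1$, however strong the collinearity. Let the design have linearly independent columns $x_1,\dots,x_p$. Let $T(V)$ consist of the normalized residuals of $x_j$ on $\{x_i:i\in S\setminus\{j\}\}$, for all $j\in S\subseteq V$. Then $K_V$ is the PoSI constant of the design restricted to $V$. The residual with $S=V$ is orthogonal to all of $T(V\setminus\{j\})$, which gives the following.

**Corollary 1.** *Consider a full-rank Gaussian regression with error variance one and PoSI constant $K$, and any rule for selecting variables. Delete the variables with $D_j(Y)>8(K+1)$, and use the level $1-\alpha$ PoSI constant of the remaining design. With probability at least $1-\alpha$, the resulting intervals cover all coefficients of the selected model and of its submodels.*

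The idea of the proof is as follows. Fix $\mu$, and let $V^*$ contain the items that are selected with non-negligible probability. An oracle correcting for $V^*$ errs with probability exactly $\alpha$. The localized intervals make additional errors only if a rare item is selected, or if an item of $V^*$ is discarded. Splitting the error budget amounts to paying for these events in advance.

We show instead that they are offset by errors that the oracle makes and the localized intervals avoid. Near the first event, a rare item is counted without being selected, so the intervals are wider than the oracle's. Near the second, an item of $V^*$ is counted but cannot be selected, so large errors in its estimates are harmless. By Gaussian isoperimetry, these neighboring regions are far more probable than the two events themselves.

## 4. Coverage under arbitrary correlation

Separation fails when the items are linearly dependent, as in regression with more variables than observations. With Šidák's critical values it is not needed. Define $s_k$ by $(1-Q(s_k))^k=1-\alpha$.

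**Theorem 2.** *Let $v_1,\dots,v_p$ be arbitrary unit vectors, let $T(V)=\{v_j:j\in V\}$ and $c_V=s_{|V|}$, and let $R\ge8(\sqrt2\,s_p+1)$. Then $e(\mu)\le\alpha$ for every selection rule and every $\mu$.*

The same conclusion follows for the larger Bonferroni critical values.

The correlations need not be known if the rule depends only on the estimates $X_j=\langle v_j,Y\rangle$. A perturbation of $Y$ of length $R$ changes each $X_j$ by at most $R$. One can therefore compute the distances $D_j$ in the maximum norm on the estimates, which yields a superset of $V_R(Y)$.

## 5. The size of the radius

### 5.1 Small radii: a counterexample for every method

The first lower bound applies to every system $T$ and to any method of constructing intervals.

**Proposition 1.** *Fix an item $j$ and numbers $c>0$ and $0\le R<K-c$. Suppose that a method has the following two properties for every selection rule.*

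1. *Its intervals are contained in $\langle v,Y\rangle\pm K$.*
2. *They are contained in $\langle v,Y\rangle\pm c$ whenever $M\equiv\{j\}$ on a ball around $Y$ of radius greater than $R$.*

*Then its error probability exceeds $\alpha$ for some selection rule and some $\mu$.*

Take $c=\Phi^{-1}(1-\alpha/2)$. A valid method that never exceeds the PoSI intervals must then inspect a radius of at least $K-c$ before it may always report the unadjusted interval. As $K\to\infty$, the best radius in Corollary 1 thus lies between $(1-o(1))K$ and $(8+o(1))K$.

### 5.2 Nearly dependent items

The factor $1/\kappa$ in Theorem 1 is also needed.

**Proposition 2.** *For every $0<\kappa\le\sqrt{2/3}$ there are a $\kappa$-separated system with three items and a selection rule such that, with $c_V=K_V$, we have $e(0)>\alpha$ whenever $R<K/(\sqrt2\,\kappa)$.*

In this example $K\le s_3$. Hence, without a separation condition, no radius depending only on $p$ and $\alpha$ makes the exact critical values valid.

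## 6. Examples

### 6.1 Screening in regression

Suppose that the columns $x_j$ are linearly independent unit vectors, and that the $k$ variables with the largest $|\langle x_j,Y\rangle|$ are selected. Let $\tau$ be the $k$-th largest of these values. Each value, and hence $\tau$, is 1-Lipschitz in $Y$, so
$$V_R(Y)\subseteq\{j:|\langle x_j,Y\rangle|\ge\tau-2R\}.$$
By Corollary 1, it suffices to use the PoSI constant of these variables.

### 6.2 Polyhedral selection

The lasso selects a given model with given signs on a polyhedron (Lee et al., 2016). Suppose that this polyhedron has $N$ bounding hyperplanes, and that $\mu$ lies inside it at distance at least $R+t$ from each. By the union bound, $V_R(Y)=M(Y)$ with probability at least $1-N\bar\Phi(t)$. On this event the unselected variables have no effect on the intervals. Coverage holds whether or not $\mu$ satisfies this margin condition.

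### 6.3 The best of several correlated estimates

If the largest $X_j$ is selected, Theorem 2 allows a Šidák correction for the number of estimates within $2R$ of the maximum. A lead of more than $2R$ gives exactly the unadjusted interval. For this particular rule the zoom correction already gains at much smaller leads and is preferable in practice. Theorem 2 extends the guarantee to rules with no such structure.

## 7. Discussion

For Gaussian data and any selection rule, distant candidates can be removed from a simultaneous correction without lowering its level. For exact critical values the required distance is of order $K/\kappa$, and neither factor can be dropped. For Šidák's critical values a distance of order $s_p$ suffices under every correlation.

The theorems determine the order of the radius but not its best constant. The constant 8 is conservative, so the intervals gain only when the selection is very clear. We have also assumed known variances. An exact version with an estimated variance remains open.

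## Appendix: Proofs

Write $\gamma$ for standard Gaussian measure on $\mathbb R^d$. A line is parametrized as $z_0+u\,w$, where $w$ is a unit vector and $z_0\perp w$. We write $\gamma_1$ for standard Gaussian measure in $u$. The following known facts are used.

**(G1)** The function $\bar\Phi$ is log-concave. For $x\ge0$, we have $Q(x)\le e^{-x^2/2}$ and $x\le\varphi(x)/\bar\Phi(x)\le x+1$.

**(G2)** Let $\lambda$ be $\gamma$, or $\gamma$ conditioned on a closed convex set of positive measure. For a Borel set $B$ with open $r$-neighborhood $B^r$,
$$\lambda(B^r)\ge\Phi\big(\Phi^{-1}(\lambda(B))+r\big).$$
For $\gamma$ this is due to Sudakov and Tsirelson (1974) and Borell (1975). The conditioned measure is a 1-Lipschitz image of $\gamma$ (Caffarelli, 2000) and inherits the inequality; see also Bakry and Ledoux (1996).

**(G3)** For a centered Gaussian vector $(X_1,\dots,X_k)$,
$$\Pr\Big(\max_{i\le k}|X_i|\le c\Big)\ge\Pr\Big(\max_{i<k}|X_i|\le c\Big)\Pr(|X_k|\le c)$$
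(Šidák, 1967).

### A.1 Spacing of the critical values

**Lemma 1.** *Let $T$ be $\kappa$-separated and put $q=Q(K/\kappa)$. Then $q\le\alpha$ and $p\le1/q$. Moreover, $K_{V'}\ge K_V+q/(K+1)$ whenever $\emptyset\ne V\subsetneq V'$.*

*Proof.* Considering a single vector of $T([p])$ gives $q\le Q(K)\le\alpha$.

Let $F_V(x)=\Pr(\|Z\|_V\le x)$. For $j\notin V$, choose $v\in T(V\cup\{j\})$ at distance at least $\kappa$ from the span of $T(V)$. Given the projection of $Z$ on that span, $\langle v,Z\rangle$ is normal with variance at least $\kappa^2$. Therefore
$$F_{V\cup\{j\}}(x)\le(1-q)F_V(x),\qquad 0<x\le K. \tag{1}$$
Iterating gives $1/2\le F_{[p]}(K)\le e^{-pq}$, so $p\le1/q$.

Next we show that $(1-F_V)/\bar\Phi$ is nondecreasing for $V\neq\emptyset$, by the argument of Chernozhukov et al. (2015). Let $U=T(V)\cup(-T(V))$. The maximizer of $\langle v,Z\rangle$ over $U$ is almost surely unique. Fix $v\in U$ and write $Z=uv+Z'$ with $Z'\perp v$. Then $v$ is a maximizer exactly when
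$$\langle v',Z'\rangle\le(1-\langle v,v'\rangle)u\qquad\text{for all }v'\in U.$$
The probability $g_v(u)$ of this event is nondecreasing in $u$. Since $1-F_V(x)=\sum_v\int_x^\infty g_v\varphi$, the claim follows.

It suffices to treat $V'=V\cup\{j\}$. Put $x=K_{V'}\in[K_V,K]$. By (1),
$$F_V(x)-(1-\alpha)\ge qF_V(x)\ge q(1-\alpha).$$
By the monotonicity just proved and (G1),
$$F_V(x)-(1-\alpha)\le\alpha\Big(1-\frac{\bar\Phi(x)}{\bar\Phi(K_V)}\Big)\le\alpha(x-K_V)(K+1).$$
Since $\alpha\le1-\alpha$, the result follows. ∎

### A.2 The mass next to an interval

From now on $L$ is a number with $Q(L)\le1/2$, so that $L>2/3$. We write
$$q=Q(L),\qquad \ell=L+1,\qquad \delta=q/\ell .$$
For an interval $I=[a,b]$, define $J(I)=[a-\delta,a)$ if $a+b>0$, and $J(I)=(b,b+\delta]$ otherwise.

**Lemma 2.** *If $b-a\le2L$, then $\gamma_1(J(I))\ge(q^2/9)\,\gamma_1(I)$.*

*Proof.* By symmetry we may assume that $a+b\ge0$ and $J(I)=[a-\delta,a)$. Then $a\ge-L$.

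If $a\le0$, then $\gamma_1(J(I))\ge\delta\varphi(L+\delta)$ and $\gamma_1(I)\le1$.

If $a>0$, then $u^2\le a^2+\delta^2$ on $J(I)$. Hence $\gamma_1(J(I))\ge\delta\varphi(\delta)e^{-a^2/2}$, while $\gamma_1(I)\le e^{-a^2/2}$.

In both cases $\gamma_1(J(I))\ge\delta\varphi(L+\delta)\gamma_1(I)$. Now $\varphi(L)\ge Lq/2$, $\delta(L+\delta/2)\le q\le1/2$ and $L/\ell\ge2/5$. Thus
$$\delta\varphi(L+\delta)\ge\frac q\ell\cdot\frac{Lq}{2}\,e^{-1/2}\ge\frac{q^2}{9}.\qquad∎$$

### A.3 Comparison with an oracle

Replacing $M$ by $M(\mu+\cdot)$, we may assume that $\mu=0$. Write $e=e(0)$, and define
$$\varepsilon=q^7/4200,\qquad V^*=\{j:\gamma(A_j)>\varepsilon\}.$$
If $V^*\ne\emptyset$, put $c^*=c_{V^*}$ and $P=\{z:\|z\|_{V^*}\le c^*\}$.

**Lemma 3.** *Assume that $p\le1/q$ and $R\ge8\ell$.*

*(a) If $V^*=\emptyset$, then $e\le q$.*

*(b) If $V^*\neq\emptyset$, then $e\le\gamma(P^c)+q^3/108$.*

*(c) If $V^*\neq\emptyset$, then $e\le\gamma(P^c)$ provided that:*

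- *(i) $\gamma(P)\ge1/2$;*
- *(ii) $c_V\ge c^*+\delta$ for all $V\supsetneq V^*$;*
- *(iii) for each $j\in V^*$, some $v\in T(V^*)$ lies at distance at least $c^*/L$ from the span of $T(V^*\setminus\{j\})$.*

*Proof.*

**Step 1: numerical bounds.** Integrating the hazard bound in (G1) gives $q\ge e^{-L^2/2-L}$, that is, $e^{-\ell^2/2}\le qe^{-1/2}$. Since $\ell>5/3$, for $x\ge\sqrt k$ we obtain
$$Q(x\ell)\le q^k\exp\Big(-\frac k2-\frac{25}{18}(x^2-k)\Big).$$
Taking $(x,k)=(3.2,\,7)$, $(2.8,\,4)$ and $(3,\,3)$ gives
$$\bar\Phi(3.2\ell)\le\varepsilon,\qquad \bar\Phi(2.8\ell)\le q^4/216,\qquad Q(3\ell)\le q^3/27. \tag{2}$$

**Step 2: the two exceptional events.** Define
$$G=\bigcup_{j\notin V^*}A_j,\qquad F=\bigcup_{j\in V^*}\{D_j>R-2\ell\}.$$
Then $\gamma(G)\le p\varepsilon\le\varepsilon/q$. If $V^*=\emptyset$, nothing is reported outside $G$, which proves (a).

For $j\in V^*$ we have $\gamma(A_j)\ge\bar\Phi(3.2\ell)$. Since $R-2\ell\ge6\ell$, (G2) and (2) give
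$$\gamma(F)\le p\,\bar\Phi(2.8\ell)\le q^3/216 .$$
If $z\in P\setminus(G\cup F)$, then $M(z)\subseteq V^*\subseteq V_R(z)$, so no error occurs at $z$. This proves (b). Assume from now on the conditions in (c).

**Step 3: lines leaving $P$.** For $j\in V^*$ take $v$ as in (iii). Let $w_j$ be the unit vector along the component of $v$ orthogonal to the span of $T(V^*\setminus\{j\})$. Then $\langle v,w_j\rangle\ge c^*/L$.

A *$j$-line* is a line with direction $w_j$ that meets $P$. Since $|\langle v,z\rangle|\le c^*$ on $P$, such a line meets $P$ in a closed interval $I$ of length at most $2L$. Its adjacent interval $J=J(I)$ lies outside $P$. For all $z\in I$ and $x\in J$,
$$|x-z|\le2\ell,\qquad \|x\|_{V^*}\le c^*+\delta,\qquad \|x\|_{V^*\setminus\{j\}}=\|z\|_{V^*\setminus\{j\}}\le c^*. \tag{3}$$

Call a $j$-line *blocked* if $\gamma_1(J\cap G)>\gamma_1(J)/2$. Let $H_j$ be the set of points of $P$ on blocked $j$-lines, and let $H=\bigcup_{j\in V^*}H_j$. These sets are Borel, because the endpoints of $I$ depend measurably on the line.

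On a blocked line, Lemma 2 gives $\gamma_1(I)\le18\gamma_1(J\cap G)/q^2$. By Fubini's theorem, $\gamma(H_j)\le18\gamma(G)/q^2$. Hence
$$\gamma(G)+\gamma(H)\le19\varepsilon/q^4\le q^3/216 .$$
Put $B=P\cap(G\cup H\cup F)$. Every error inside $P$ occurs in $B$, and $\gamma(B)\le q^3/108$. If $\gamma(B)=0$ we are done, so assume that $\gamma(B)>0$.

**Step 4: a large layer around $B$.** Define $r$ by $Q(r)=q^3/27$. Then $r\le3\ell$ by (2). Let $\lambda=\gamma(\,\cdot\mid P)$. By (i),
$$\lambda(B)\le q^3/54=\bar\Phi(r),$$
so $\lambda(B)=\bar\Phi(t)$ for some $t\ge r$. Log-concavity gives $\bar\Phi(t)\bar\Phi(0)\le\bar\Phi(t-r)\bar\Phi(r)$. Together with (G2), this yields
$$\lambda(B^r)\ge\bar\Phi(t-r)\ge\lambda(B)/Q(r).$$
The layer $W=(B^r\cap P)\setminus B$ therefore satisfies
$$\gamma(W)\ge(27/q^3-1)\gamma(B)\ge18\gamma(B)/q^3 .$$

Each $z\in W$ lies at distance less than $3\ell$ from some $z'\in B$. If $z'\in G\cup H$, then $\operatorname{dist}(z',G)\le2\ell$ by (3), so $\operatorname{dist}(z,G)<5\ell$. If $z'\in F$, then $D_j(z)>R-5\ell\ge3\ell$ for some $j\in V^*$. Thus $W$ is the union of the sets
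$$W_j=\{z\in W:\operatorname{dist}(z,G)<5\ell\ \text{ or }\ D_j(z)>3\ell\},\qquad j\in V^*.$$
As $p\le1/q$, we can fix $j\in V^*$ with
$$\gamma(W_j)\ge18\gamma(B)/q^2. \tag{4}$$

**Step 5: errors that are avoided.** Let $C$ be the Borel set of points outside $P$ at which no error occurs. Take $z\in W_j$, and let $J$ be the adjacent interval on the $j$-line through $z$. We claim that $J\setminus G\subseteq C$.

Let $x\in J\setminus G$. Since $x\notin G$, we have $M(x)\subseteq V^*$. Since $z\notin F$ and $|x-z|\le2\ell$, we have $V_R(x)\supseteq V^*$. There are two cases.

- If $\operatorname{dist}(z,G)<5\ell$, then $\operatorname{dist}(x,G)<7\ell\le R$. Hence $V_R(x)$ contains an item outside $V^*$. By (3) and (ii),
$$\|x\|_{M(x)}\le c^*+\delta\le c_{V_R(x)} .$$
- If $D_j(z)>3\ell$, then $D_j(x)>0$, so $j\notin M(x)$. By (3),
$$\|x\|_{M(x)}\le\|x\|_{V^*\setminus\{j\}}\le c^*\le c_{V_R(x)} .$$

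This proves the claim.

The line is not blocked, because $z\notin H$. By Lemma 2, its intersection with $C$ has $\gamma_1$-measure at least $(q^2/18)\gamma_1(I)$. This holds for every $j$-line that meets $W_j$, and on each such line $W_j$ lies within $I$. Fubini's theorem and (4) now give
$$\gamma(C)\ge(q^2/18)\,\gamma(W_j)\ge\gamma(B).$$
Consequently $e\le\gamma(B)+\gamma(P^c)-\gamma(C)\le\gamma(P^c)$. ∎

### A.4 Exact critical values

*Proof of Theorem 1.* Take $L=K/\kappa$. By Lemma 1, $q\le\alpha\le1/2$ and $p\le1/q$, so Lemma 3 applies. If $V^*=\emptyset$, then $e\le q\le\alpha$.

Otherwise $\gamma(P)=1-\alpha$, which gives (i). Condition (ii) follows from Lemma 1, since $q/(K+1)\ge\delta$. Condition (iii) follows from separation, since $c^*/L\le K/L=\kappa$. Hence $e\le\gamma(P^c)=\alpha$. ∎

### A.5 Arbitrary correlation

*Proof of Theorem 2.* Put $q_0=Q(s_p)$ and $L=\sqrt2\,s_p$. The numbers $s_k$ are the exact critical values of an orthonormal system. Applied to that system, Lemma 1 gives
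$$q\le q_0\le\alpha,\qquad p\le1/q_0\le 1/q,\qquad s_{k+1}-s_k\ge\frac{q_0}{s_p+1}\ge\delta\quad(1\le k<p).$$
Thus Lemma 3 applies, and the case $V^*=\emptyset$ is covered by (a). Otherwise (ii) holds, and (G3) gives $\gamma(P)\ge1-\alpha$ and hence (i).

Suppose first that $|\langle v_i,v_j\rangle|<1/(2p)$ for all distinct $i,j\in V^*$. By Gershgorin's theorem, the Gram matrix of these vectors has smallest eigenvalue at least $1/2$. Each vector is then at distance at least $1/\sqrt2\ge c^*/L$ from the span of the others. So (iii) holds, and (c) gives $e\le\alpha$.

Otherwise some distinct $i,j\in V^*$ have correlation $\rho$ with $|\rho|\ge1/(2p)\ge q_0/2$. Write $c=c^*$, so that $c>2/3$ and $Q(c)\ge q_0$. The Hermite expansion of the indicator of $[-c,c]$ has only even terms, and $\int_{-c}^c(u^2-1)\varphi(u)\,du=-2c\varphi(c)$. By Mehler's formula,
$$\Pr\big(|\langle v_i,Z\rangle|\le c,\ |\langle v_j,Z\rangle|\le c\big)-(1-Q(c))^2\ \ge\ 2\rho^2c^2\varphi(c)^2\ \ge\ \tfrac12\rho^2c^4Q(c)^2\ \ge\ \frac{2q_0^4}{81}.$$
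Add the remaining items of $V^*$ one at a time using (G3). Their factors have product at least $1-\alpha\ge1/2$, so
$$\gamma(P)\ge1-\alpha+q_0^4/81 .$$
Since $\log Q$ is concave and vanishes at zero, $q\le q_0^{\sqrt2}$, and hence $q^3\le q_0^4$. Part (b) now gives
$$e\le\alpha-q_0^4/81+q_0^4/108<\alpha.\qquad∎$$

### A.6 Counterexamples

*Proof of Proposition 1.* Let $\mu=0$. Put $M(y)=\{j\}$ if $|y|<K$, and $M(y)=[p]$ otherwise.

The event $\|Y\|_{[p]}>K$ has probability $\alpha$ and implies $|Y|>K$. On it all items are selected, and by the first property an interval fails to cover.

For $v\in T(\{j\})$, consider the set $\{y:\langle v,y\rangle>c,\ |y|<K-R\}$. It is open, nonempty and disjoint from that event. On it the second property applies, and the interval for $\langle v,\mu\rangle$ fails to cover. The error probability therefore exceeds $\alpha$. ∎

*Proof of Proposition 2.* Put $a=\sqrt{1-\kappa^2}$ and
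$$v_1=(a,\kappa,0),\qquad v_2=(a,-\kappa,0),\qquad v_3=(a,0,\kappa),$$
with $T(V)=\{v_j:j\in V\}$. The distance of $v_3$ from the span of the other two vectors is $\kappa$. For $v_1$ and $v_2$ the corresponding distance is $2a\kappa/\sqrt{1+a^2}$, which is at least $\kappa$ because $a^2\ge1/3$. So the system is $\kappa$-separated.

Select $\{1,2\}$ if $|y_3|\le|y_2|$, and $\{1,2,3\}$ otherwise. We have
$$\|y\|_{\{1,2\}}=a|y_1|+\kappa|y_2|,\qquad |\langle v_3,y\rangle|\le a|y_1|+\kappa|y_3| .$$
Hence $\|y\|_{M(y)}=\|y\|_{[3]}$ for every $y$. At $\mu=0$, an error therefore occurs whenever $\|Y\|_{[3]}>K$, which has probability $\alpha$.

By Lemma 1, $K_{\{1,2\}}<K$. Choose $x$ with $\max(K_{\{1,2\}},\sqrt2\,\kappa R)<x<K$. At $y_0=(0,x/\kappa,0)$ we have
$$\|y_0\|_{[3]}=x,\qquad D_3(y_0)=\frac{x}{\sqrt2\,\kappa}>R .$$
On a neighborhood of $y_0$, therefore, $V_R(y)=\{1,2\}$ and $K_{\{1,2\}}<\|y\|_{M(y)}<K$. This is an additional error set of positive probability, so $e(0)>\alpha$. ∎
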